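# A short proof of Treumann's structure theorem for stacks of type P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treumann proved that a stack of type P has recollement operations, that its stalks are MacPherson–Vilonen categories, and that on a Thom–Mather space with finitely many strata, all 2-connected, its global objects are the modules over a finite-dimensional algebra. We give a short proof of all three statements. The second follows from the observation that subobjects lift along the comparison functor. The third follows from a bound on the length of an object generated by one vector. It needs no Thom–Mather structure, and the strata need only have finite fundamental groups.

## 1. The theorem

Fix an algebraically closed field $\mathbb F$, and let $\mathrm{vect}$ be the category of finite-dimensional $\mathbb F$-vector spaces. Functors are $\mathbb F$-linear, stacks take values in essentially small categories, $\mathrm{Ext}$ is Yoneda Ext, and $\ell$ denotes length.

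Let $X$ be a topologically stratified space, with closed filtration $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_d=X$. Its *strata* are the connected components of the manifolds $X_k\setminus X_{k-1}$. Each point of $X_k\setminus X_{k-1}$ has an open neighbourhood $O$ with a filtration-preserving homeomorphism $O\cong\mathbb R^k\times CL$, where $CL$ is the open cone on a compact stratified space. We call $O$ a *chart* and $O\cap X_k\cong\mathbb R^k$ its *core*. The charts with $x$ in their core are the regular neighbourhoods of $x$. They form a neighbourhood basis.

Let $\mathcal C$ be a stack of $\mathbb F$-linear abelian categories on $X$ with exact restriction functors. Write $\mathcal C_Z(U)$ for the kernel of $\mathcal C(U)\to\mathcal C(U\setminus Z)$. Following [T2, Definition 1.1], $\mathcal C$ is *of type P* if:

- **(P1)** It is constructible, that is, locally constant on each stratum.
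- **(P2)** In each stalk $\mathcal C_x$, objects have finite length, and $\mathrm{Hom}$ and $\mathrm{Ext}^1$ are finite-dimensional.
- **(P3)** Each $\mathcal C_x$ has a unique simple object $s_x$ supported on the stratum of $x$, and $\mathrm{Ext}^1(s_x,s_x)=\mathrm{Ext}^2(s_x,s_x)=0$.
- **(P4)** For $U$ open and $Z$ a closed union of strata, restriction identifies $\mathcal C(U\setminus Z)$ with the Serre quotient $\mathcal C(U)/\mathcal C_Z(U)$.

Let $\mathcal B$ be an abelian category, let $F,G:\mathcal B\to\mathrm{vect}$ be right and left exact respectively, and let $T:F\to G$ be a natural transformation. The *MacPherson–Vilonen category* $C(F,G;T)$ of [MV] has objects
$$(B,\ FB\xrightarrow{m}V\xrightarrow{n}GB),\qquad B\in\mathcal B,\quad V\in\mathrm{vect},\quad nm=T_B .$$
Its morphisms are the pairs $(B\to B',\,V\to V')$ compatible with the structure maps. It is abelian, and kernels and cokernels are computed separately on $B$ and $V$.

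**Theorem.** *Let $\mathcal C$ be a stack of type P on $X$.*

1. *For every open $U$ and every closed union of strata $Z$, the functors $\mathcal C_Z(U)\to\mathcal C(U)$ and $\mathcal C(U)\to\mathcal C(U\setminus Z)$ have adjoints on both sides. The adjoints of the second functor are fully faithful.*
2. *If $O$ is a chart with core $Y$ and $x\in Y$, then $\mathcal C_x\simeq C(F,G;T)$ for some $F,G:\mathcal C(O\setminus Y)\to\mathrm{vect}$ and some $T$.*
3. *If $X$ has finitely many strata, each with finite fundamental group, then $\mathcal C(X)$ is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra.*

### Previous work

Treumann [T2, Theorem 1.3] proved (1) and (2), and proved (3) for Thom–Mather stratifications with 2-connected strata. Finiteness of the number of strata is explicit in his Theorem 5.3. It is necessary, as an infinite discrete space shows. I know of no other proof of the whole theorem.

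Franjou and Pirashvili [FP] characterized MacPherson–Vilonen categories among recollements with enough projectives. The stalks here need not have enough projectives.

Cipriani and Woolf [CW], extending a construction of [BGS], proved (3) for perverse sheaves over any field. Wiggins [W] proved the abstract version: an iterated recollement of finitely many module categories of finite-dimensional algebras is again such a category.

### What is new

The main contribution is the proof. It uses no result of [T2], [FP], [CW] or [W].

- **Part (1).** The proof in [T2] uses ind-representability and reduction to simple objects. Here one minimization replaces both. We also write out the passage from stalks to open sets.
- **Part (2).** In [T2], fullness comes from a five-lemma argument with $\mathrm{Ext}^1$. Essential surjectivity comes from comparing three auxiliary categories by means of double complexes. Here we show that subobjects lift. Fullness then follows by taking graphs, and essential surjectivity from one extension and two explicit linear maps.
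- **Part (3).** The proof in [T2] uses part (2), tubular neighbourhoods, 2-monodromy, a gluing argument for MacPherson–Vilonen categories, and the projectives of [MiV]. The proofs in [CW] and [W] use the classification of simple objects, and build their projective covers from $\mathrm{Ext}^1$ classes. Proposition 3 below needs none of these.

Part (3) as stated is stronger than in [T2]. Given part (1) and our analysis of a single stratum, it could also be deduced from [W].

## 2. Preliminaries

Besides elementary homological algebra and sheaf theory, we use three standard facts.

**(A) Constructibility** [T1, Theorem 3.13]. For a constructible stack of categories, a chart $O$, and any $x$ in its core, $\mathcal C(O)\to\mathcal C_x$ is an equivalence.

**(B) Injective envelopes** [Ga, Chapter II]. An essentially small abelian category $\mathcal A$ whose objects have finite length embeds fully faithfully and exactly in the abelian category $\operatorname{Ind}\mathcal A$. Its essential image is closed under subobjects, and $\operatorname{Ind}\mathcal A$ has injective envelopes.

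**(C) Morita's theorem** [EGNO, §1.8]. Let $P$ be an object of an $\mathbb F$-linear abelian category. If $\mathrm{Hom}(P,-)$ is exact, faithful and has finite-dimensional values, then it is an equivalence onto the finite-dimensional right $\mathrm{End}(P)$-modules.

**Along a stratum.** By (A), the sections of a sheaf $\mathcal Hom(A,D)$ over a chart map bijectively to every stalk along the core. So $\mathcal Hom(A,D)$ is locally constant along strata. Taking $D=A$ shows that the condition $A_x=0$ is locally constant along strata too.

**On a chart.** Let $O$ be a chart with core $Y$, and let $x\in Y$. Every stratum of $O$ has $x$ in its closure. Hence an object of $\mathcal C(O)$ is supported on $Y$ exactly when its germ at $x$ is. By (A), (P2) and (P3), there is therefore a simple object $s\in\mathcal C(O)$, with germ $s_x$ at every $x\in Y$, such that $\mathcal C_Y(O)$ is the category $\langle s\rangle$ of finite direct sums of copies of $s$. Schur's lemma gives $\mathrm{End}(s)=\mathbb F$, and (P4) gives
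$$\mathcal C(O\setminus Y)\simeq\mathcal C(O)/\langle s\rangle .$$

**An exact functor on each stalk.** Following Gabriel, let $I$ be an injective envelope of $s_x$ in $\operatorname{Ind}\mathcal C_x$, and put
$$r_x(A)=\mathrm{Hom}(A,I)^\vee .$$
This functor is exact. If $t\in\mathcal C_x$ is simple, then every map $t\to I$ lands in the essential subobject $s_x$, so $r_x(t)=\mathrm{Hom}(t,s_x)^\vee$. By induction on length, $r_x$ takes values in $\mathrm{vect}$. Since $r_x(s_x)=\mathbb F$, it restricts to an equivalence $\langle s_x\rangle\simeq\mathrm{vect}$.

## 3. The adjoints

Call $A$ *$s$-saturated* if $\mathrm{Hom}(s,A)=\mathrm{Ext}^1(s,A)=0$. These are Gabriel's closed objects [Ga, Chapter III]; see also [GL].

**Lemma 1.** *Let $O,Y,s$ be as above, and let $q:\mathcal C(O)\to\mathcal C(O\setminus Y)$ be restriction.*

*(a) Every $B\in\mathcal C(O\setminus Y)$ has an $s$-saturated lift.*

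*(b) If $A$ is $s$-saturated, then $\mathrm{Hom}(D,A)\to\mathrm{Hom}(qD,qA)$ is bijective for all $D$.*

*Proof.* (a) A lift $A$ of minimal length has $\mathrm{Hom}(s,A)=0$. Among all lifts with $\mathrm{Hom}(s,A)=0$, choose one that minimizes $\dim\mathrm{Ext}^1(s,A)$. A nonsplit extension $0\to A\to A'\to s\to0$ would give an exact sequence
$$0\to\mathrm{Hom}(s,A')\to\mathbb F\xrightarrow{\ \ne0\ }\mathrm{Ext}^1(s,A)\to\mathrm{Ext}^1(s,A')\to0 ,$$
and the lift $A'$ would contradict minimality. So $\mathrm{Ext}^1(s,A)=0$.

(b) By the definition of a Serre quotient, $\mathrm{Hom}(qD,qA)=\varinjlim\mathrm{Hom}(D',A/A')$, taken over subobjects with $D/D'$ and $A'$ in $\langle s\rangle$. Saturation forces $A'=0$. By the long exact sequence, it also makes $\mathrm{Hom}(D,A)\to\mathrm{Hom}(D',A)$ bijective. ∎

**Proof of part (1).** Adjoints compose, so we may remove $Z$ from $U$ one dimension at a time, lowest first. It thus suffices to treat restriction $\mathcal C(W)\to\mathcal C(W\setminus Y)$, where $W$ is open, $Y$ is closed in $W$, and $Y$ is the intersection of $W$ with a union of strata of one dimension. Then $W$ has a basis consisting of the open sets that miss $Y$ and the charts $O$ whose core is $O\cap Y$.

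For $W'\subset W$ open, call $A\in\mathcal C(W')$ *saturated* if $A_y$ is $s_y$-saturated for all $y\in W'\cap Y$. In that case
$$\mathrm{Hom}(D,A)\longrightarrow\mathrm{Hom}(D|_{W'\setminus Y},A|_{W'\setminus Y})\tag{$*$}$$
is bijective for all $D\in\mathcal C(W')$. Indeed, it is the map on global sections of a morphism of sheaves on $W'$. That morphism is bijective on each basic open set, either trivially or by Lemma 1(b).

Let $B\in\mathcal C(W\setminus Y)$. By Lemma 1(a) and (A), $B$ has a saturated extension over each basic open set. By $(*)$, on each overlap the identity of $B$ extends to a unique isomorphism between these extensions. Uniqueness gives the cocycle condition, so they glue to a saturated extension $j_*B\in\mathcal C(W)$. Now $(*)$ says that $j_*$ is right adjoint to restriction. Its counit is invertible, so it is fully faithful.

Return to $q:\mathcal C(U)\to\mathcal C(U\setminus Z)$, which now has a fully faithful right adjoint $j_*$. The kernel of $A\to j_*qA$ lies in $\mathcal C_Z(U)$. Every map to $A$ from an object $K\in\mathcal C_Z(U)$ factors through this kernel, because $\mathrm{Hom}(K,j_*qA)=0$. So the kernel defines a right adjoint to the inclusion of $\mathcal C_Z(U)$.

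The axioms are self-dual, so the same argument in $\mathcal C^{\mathrm{op}}$ gives the two left adjoints. ∎

**Setting for Propositions 2 and 3.** Let $q:\mathcal A\to\mathcal B$ be an exact functor of $\mathbb F$-linear abelian categories. Let $\mathcal K$ be its kernel, and suppose it has fully faithful left and right adjoints $j_!$ and $j_*$. We identify $qj_!$ and $qj_*$ with the identity. Let
$$\varepsilon:j_!qA\to A,\qquad\eta:A\to j_*qA,\qquad\tau:j_!B\to j_*B$$
be the unique morphisms that $q$ sends to identities. Thus $\eta\varepsilon=\tau$.

## 4. The stalks

Part (2) is the next proposition, applied to $\mathcal A=\mathcal C(O)\simeq\mathcal C_x$, $\mathcal B=\mathcal C(O\setminus Y)$ and $r=r_x$. The functor $R$ is the usual comparison functor, as in [FP] and [T2].

**Proposition 2.** *Let $r:\mathcal A\to\mathrm{vect}$ be an exact functor that restricts to an equivalence on $\mathcal K$. Suppose that $\mathrm{Ext}^2_{\mathcal A}$ vanishes between objects of $\mathcal K$. Put $F=rj_!$, $G=rj_*$ and $T=r\tau$. Then*
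$$R:\mathcal A\to C(F,G;T),\qquad RA=(qA,\ FqA\xrightarrow{r\varepsilon}rA\xrightarrow{r\eta}GqA),$$
*is an equivalence.*

*Proof.* The functor $R$ is exact and kills no nonzero object. So it is faithful and reflects isomorphisms.

*Step 1: subobjects lift.* A subobject of $RA$ is determined by its components $B'\subset qA$ and $V'\subset rA$. Put
$$A_-=\operatorname{im}(j_!B'\to A),\qquad A_+=\eta^{-1}(j_*B').$$
Naturality of $\tau$ gives $A_-\subset A_+$. We have $qA_-=qA_+=B'$, so $A_+/A_-\in\mathcal K$. Compatibility of $(B',V')$ with the structure maps says that
$$rA_-\subset V'\subset rA_+ .$$
Since $r$ is an equivalence on $\mathcal K$, the subspace $V'/rA_-$ comes from a subobject $A'/A_-$ of $A_+/A_-$. Then $RA'$ is the given subobject. By exactness, the essential image of $R$ is closed under quotients as well as subobjects.

*Step 2: $R$ is full.* By Step 1, the graph of a morphism $f:RA\to RD$ is $R\Gamma$ for some $\Gamma\subset A\oplus D$. The projection $\Gamma\to A$ is invertible, because $R$ reflects isomorphisms. The composite $A\cong\Gamma\to D$ lifts $f$.

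*Step 3: $R$ is essentially surjective.* Let $M=(B,\ FB\xrightarrow{m}V\xrightarrow{n}GB)$. By Step 1, it suffices to exhibit $M$ as a subquotient of an object in the image.

Let $K$, $J$ and $Q$ be the kernel, image and cokernel of $\tau:j_!B\to j_*B$. Then $K,Q\in\mathcal K$, so we have an exact sequence
$$\mathrm{Ext}^1(Q,j_!B)\to\mathrm{Ext}^1(Q,J)\to\mathrm{Ext}^2(Q,K)=0 .$$
Lifting the class of $0\to J\to j_*B\to Q\to0$ factors $\tau$ as
$$j_!B\hookrightarrow E\twoheadrightarrow j_*B ,$$
and $q$ inverts both arrows. Hence $RE\cong(B,\ FB\xrightarrow{\alpha}rE\xrightarrow{\beta}GB)$, with $\alpha$ injective and $\beta$ surjective.

Choose a linear map $\sigma:V\to rE$ with $\beta\sigma=n$, and an object $D\in\mathcal K$ with $rD\cong V$. The following diagram commutes, its outer vertical maps being identities:
$$
\begin{array}{ccccc}
FB&\xrightarrow{\ a\mapsto(\alpha a,0)\ }&rE\oplus V&\xrightarrow{\ (e,v)\mapsto\beta e\ }&GB\\
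\Vert&&\uparrow\iota&&\Vert\\
FB&\xrightarrow{\ a\mapsto(a,0)\ }&FB\oplus V&\xrightarrow{\ (a,v)\mapsto Ta+nv\ }&GB\\
\Vert&&\downarrow\pi&&\Vert\\
FB&\xrightarrow{\ m\ }&V&\xrightarrow{\ n\ }&GB .
\end{array}
$$
Here $\iota(a,v)=(\alpha a+\sigma v,\,v)$ is injective and $\pi(a,v)=ma+v$ is surjective. The top row is $R(E\oplus D)$ and the bottom row is $M$. So $M$ is a subquotient of $R(E\oplus D)$. ∎

The object $E$ is the tilting extension of [BBM], also used in [T2]; we need only its existence. The middle row has the shape of the projectives in [MiV]. The use of graphs in Step 2 is familiar from Tannakian theory.

## 5. Global objects

The next proof uses Grothendieck's minimal pairs [Gr]. The point is that in a recollement their lengths are bounded.

**Proposition 3.** *Suppose that the objects of $\mathcal A$ have finite length, and let $H:\mathcal A\to\mathrm{vect}$ be left exact. If $Hj_*$ and $H|_{\mathcal K}$ are representable, then so is $H$.*

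*Proof.* Write $Hj_*\cong\mathrm{Hom}_{\mathcal B}(N,-)$ and $H|_{\mathcal K}\cong\mathrm{Hom}_{\mathcal K}(K,-)$. For a subobject $A'\subset A$, regard $H(A')$ as a subspace of $H(A)$. Say that $v\in H(A)$ *generates* $A$ if it lies in $H(A')$ for no proper subobject $A'$. Since $H$ preserves inverse images of subobjects, we have:

> (†) If $v$ generates $A$, and $f:A\to D$ sends $v$ into $H(D')$ for some $D'\subset D$, then $f$ factors through $D'$.

Suppose $v$ generates $A$. Its image in $H(j_*qA)$ corresponds to a morphism $N\to qA$, and it lies in $H(j_*B')$, where $B'$ is the image of that morphism. By (†), $\eta$ factors through $j_*B'$. Applying $q$ gives $B'=qA$. So the cokernel $Q$ of the adjoint morphism $j_!N\to A$ lies in $\mathcal K$.

In the same way, the image of $v$ in $H(Q)$ corresponds to a morphism $K\to Q$. By (†), the quotient map $A\to Q$ factors through the image of $K$, so $K\to Q$ is onto. Therefore
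$$\ell(A)\le\ell(j_!N)+\ell(K).$$

We may thus choose a pair $(P,p)$, with $p$ generating $P$, for which $\ell(P)$ is maximal. We claim that it represents $H$.

Given any $A$ and any $v\in H(A)$, choose a minimal subobject $\Gamma\subset P\oplus A$ with $(p,v)\in H(\Gamma)$. The projection $\Gamma\to P$ is onto, because $p$ generates $P$. Also $\ell(\Gamma)\le\ell(P)$, because $(p,v)$ generates $\Gamma$. So the projection is invertible, and $P\cong\Gamma\to A$ sends $p$ to $v$. Such a morphism is unique, by (†) with $D'=0$. ∎

**Proof of part (3) for simply connected strata.** This case already contains Treumann's statement. Choose a point $x_S$ in each stratum $S$. For an open union of strata $U$, define an exact functor
$$\omega_U:\mathcal C(U)\to\mathrm{vect},\qquad \omega_U(A)=\bigoplus_{S\subset U}r_{x_S}(A_{x_S}).$$
If $A\ne0$, take a stratum $S$ of largest dimension on which the stalks of $A$ are nonzero. All other strata near $x_S$ have larger dimension, so $A_{x_S}$ is a nonzero object of $\langle s_{x_S}\rangle$. Hence $\omega_U(A)\ne0$. It follows that $\omega_U$ is faithful and that $\ell(A)\le\dim\omega_U(A)<\infty$.

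We claim that *every left exact functor $\mathcal C(U)\to\mathrm{vect}$ is representable.* We use induction on the number of strata in $U$, the empty case being trivial. Let $S$ be a stratum of least dimension in $U$. It is closed in $U$, so part (1) applies with $Z=S\cup(X\setminus U)$. By Proposition 3 and the induction hypothesis for $U\setminus S$, it suffices to prove:

> (‡) Every left exact functor from $\mathcal K=\mathcal C_S(U)$ to $\mathrm{vect}$ is representable.

Put $x=x_S$. For $A,D\in\mathcal K$, the sheaf $\mathcal Hom(A,D)$ vanishes off $S$ and is locally constant on $S$. Since $S$ is simply connected, $\mathrm{Hom}(A,D)=\mathrm{Hom}(A_x,D_x)$. So the exact functor $A\mapsto r_x(A_x)$ is fully faithful on $\mathcal K$. If $\mathcal K\ne0$, the image of a rank-one endomorphism is an object with one-dimensional value. Thus $\mathcal K$ is zero or equivalent to $\mathrm{vect}$. Every linear functor $H:\mathrm{vect}\to\mathrm{vect}$ is represented by $H(\mathbb F)^\vee$. This proves (‡) and the claim.

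In particular, $\omega_X\cong\mathrm{Hom}(P,-)$ for some $P$. By (C), $\mathcal C(X)$ is equivalent to the category of finite-dimensional right modules over the finite-dimensional algebra $\mathrm{End}(P)$. ∎

## 6. The extension to finite fundamental groups

Simple connectivity was used only to prove (‡). Suppose instead that $\pi_1(S,x)$ is finite, of order $g$. We may assume that $\mathcal K$ contains a nonzero object $E$.

Let $\mathcal L$ be the rank $g$ local system on $S$ given by the regular representation. It satisfies $\mathrm{Hom}(\mathcal L,\mathcal N)=\mathcal N_x$ for every local system $\mathcal N$. The sheaf of $\mathbb F$-algebras $\mathcal End(E)$ is supported on the closed subset $S$ of $U$, so locally constant functions on $W\cap S$ act on $E|_W$ for every open $W\subset U$. The transition matrices of $\mathcal L$ therefore glue local copies of $E^{\oplus g}$ to an object $\mathcal L\otimes E\in\mathcal K$. For $A\in\mathcal K$,
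$$\mathrm{Hom}(\mathcal L\otimes E,A)=\mathrm{Hom}\bigl(\mathcal L,\mathcal Hom(E,A)|_S\bigr)=\mathrm{Hom}(E_x,A_x).$$

This functor of $A$ is exact, faithful and finite-dimensional, because nonzero objects of $\mathcal K$ have nonzero germs in $\langle s_x\rangle\simeq\mathrm{vect}$. By (C), $\mathcal K$ is the category of finite-dimensional modules over a finite-dimensional algebra. Every left exact functor from such a category to $\mathrm{vect}$ is representable, by the Eilenberg–Watts theorem [EGNO, §1.8]. This proves (‡), and hence part (3) in general. ∎

**Remark.** The vanishing of $\mathrm{Ext}^2(s_x,s_x)$ was used only in Step 3 of Proposition 2. So parts (1) and (3) hold without it.
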